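\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\II{{\mathbb I}}
\def\Ab{{\mathbb A}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\mm{{\mathfrak m}}
\def\Pic{{\rm Pic}}
\def\Alb{{\rm Alb}}
\def\CH{{\rm CH}}
\def\Nm{{\rm Nm}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\dv{{\rm div}}

\title{Orthogonal to principal ideles in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which ideles of a smooth projective variety, of any dimension and over any field, satisfy Parshin's reciprocity laws for the tame symbol. The difference between such ideles and rational functions is expressed through the Picard group and the Chow group of zero-cycles.
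\end{abstract}

\maketitle

\section{Introduction}

By Weil reciprocity, rational functions on a smooth projective curve form an isotropic subgroup of the group of ideles with respect to the tame symbol. Gorchinskiy~\cite{Gor} computed the orthogonal to this subgroup over an arbitrary ground field, following the work~\cite{MP} on finite fields and complex numbers. The question comes from Parshin's approach~\cite{Par2} to the Tate--Iwasawa method, whose ultimate aim is to treat varieties of higher dimension. In this paper, we answer the same question in all dimensions.

Let $X$ be a smooth projective variety of dimension $d$ over a field $k$, with function field~$K$. The higher tame symbol pairs ideles of $X$ with ideles of the Milnor $K$-group $K_d$. Weil reciprocity is replaced by $d$ types of reciprocity laws, due to Parshin~\cite{Par1} and Kato~\cite{Kat}. They say that $K^*$ is orthogonal to a certain group $P$ of principal $K_d$-ideles. For a curve, one has $P=K^*$. Denote by $U$ the kernel of the tame symbol pairing. Then the quotient $P^{\bot}/(K^*\cdot U)$ measures the failure of the converse to the reciprocity laws.

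For an arbitrary infinite field $k$, we describe this quotient in Theorem~\ref{theo:infinite}. For an algebraically closed field, we obtain in Theorem~\ref{theo:closed} an exact sequence
$$
1\longrightarrow\Hom\big(A_0(X),k^*\big)\longrightarrow P^{\bot}/(K^*\cdot U)\longrightarrow\Pic^{\sigma}(X)\longrightarrow 0\,.
$$
Here $A_0(X)$ is the Chow group of degree zero zero-cycles. The group $\Pic^{\sigma}(X)$ is $\Pic^0(X)$ in zero characteristic, and is the preimage of the $p$-primary torsion of the N\'eron--Severi group in characteristic~$p$.

Two features of the answer are invisible on curves. First, it involves the whole group $A_0(X)$, including the Albanese kernel. Thus, over an algebraically closed field of zero characteristic, the reciprocity laws characterize rational functions if and only if $\CH_0(X)\simeq\Z$, see Corollary~\ref{cor:CH}. Second, a torsion line bundle of order prime to the characteristic has degree zero on all curves, but it occurs in the sequence only if it is algebraically trivial.

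The main step is Proposition~\ref{prop:points}: modulo $U$, the components of an idele from $P^{\bot}$ depend only on closed points. Its proof uses the Gersten complex to pass from flags to points, an idea that goes back to the idelic description of zero-cycles by Kato and Saito~\cite{KS},~\cite{Kat}. What remains is a function on closed points subject to conditions on curves, as in Wiesend's approach to class field theory~\cite{Wie}. Among related works, R\"ulling and Saito~\cite{RS} use higher local symbols to detect the modulus of a given global section, and Syder~\cite{Syd} proves reciprocity laws on surfaces as a step towards duality theorems.

For a finite field $k$, we show that $P^{\bot}=K^*\cdot U$, see Theorem~\ref{theo:finite}. Here, unlike~\cite{Gor}, we rely on class field theory: after Proposition~\ref{prop:points}, this case follows from a theorem of Schmidt and Spie\ss~\cite{SS}. We treat only the orthogonality problem and do not obtain the higher-dimensional Tate--Iwasawa method itself.

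\section{Tame functionals}

Throughout, $X$ is a smooth projective geometrically irreducible variety of dimension $d\geqslant 1$ over a field $k$ and $K=k(X)$. Put $m=0$ if $k$ is infinite and $m=q-1$ if $k=\FF_q$. For any finite extension $k\subset l$, an integer annihilates the group $\Nm_{l/k}(l^*)$ if and only if it is divisible by~$m$.

We denote Milnor $K$-groups by $K_n$. For residues, norms, and Gersten complexes, we refer to~\cite{Ros}. Residues are normalized by the formula $\partial\{\pi,u_1,\ldots,u_n\}=\{\bar u_1,\ldots,\bar u_n\}$, where $\pi$ is a uniformizer and the $u_i$ are units.

By a \emph{field of dimension $e$}, we mean a finite extension $L$ of the residue field of a point of $X$ whose closure has dimension~$e$. Let $Y_L$ be the normalization of this closure in~$L$. A \emph{flag} of $L$ is a sequence $v=(Z_1,\ldots,Z_e)$, where $Z_1$ is a prime divisor on $Y_L$ and $(Z_2,\ldots,Z_e)$ is a flag of the field $k(Z_1)$ of dimension $e-1$. The image in $X$ of the generic point of $Z_j$ is the \emph{$j$-th center} of~$v$. The last center is a closed point~$x(v)$.

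An initial segment $s=(Z_1,\ldots,Z_j)$ of a flag defines a valuation of $L$ of rank $j$ with residue field $k(s)=k(Z_j)$ and a surjective iterated residue map
$$
\partial_s\;:\;K_n(L)\longrightarrow K_{n-j}\big(k(s)\big)\,.
$$
If $f$ is a unit along $s$, that is, a unit of this valuation, then $\partial_s(\xi\cdot\{f\})=\partial_s(\xi)\cdot\{\bar f\}$. Denote by $\mm_v$ the maximal ideal of the valuation ring of a flag~$v$. Local parameters $\pi_1,\ldots,\pi_e\in L$ of $v$ are lifts of uniformizers of $Z_1,\ldots,Z_e$.

Given a finite extension $L\subset L'$, a flag $v'$ of $L'$ restricts to a flag $v$ of $L$, and we write $v'|v$. There are finitely many $v'$ over a given $v$. Iterating the compatibility of norms with residues, one gets
\begin{equation}\label{eq:norm}
\partial_v\circ\Nm_{L'/L}=\mbox{$\sum\limits_{v'|v}$}\Nm_{k(v')/k(v)}\circ\partial_{v'}\,.
\end{equation}

The local tame symbol pairing is
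$$
(\cdot,\cdot)_v\;:\;K_e(L)\times L^*\longrightarrow k^*\,,\qquad (\xi,f)_v=\Nm_{k(v)/k}\,\partial_v(\xi\cdot\{f\})\,.
$$
Note that $\partial_v(\xi)$ is an integer. Let $T_v$ be the group of all homomorphisms $K_e(L)\to k^*$ of the form
\begin{equation}\label{eq:tame}
\xi\longmapsto(\xi,f)_v\cdot c^{\,\partial_v(\xi)}\,,\qquad f\in L^*,\quad c\in k^*\,.
\end{equation}
We call them \emph{tame functionals}. They are trivial on symbols with an entry in $1+\mm_v$.

\begin{lemma}\label{lem:T}
\hspace{0cm}
\begin{itemize}
\item[(i)] If $v=(s,w)$ and $\tau\in T_w$, then $\tau\circ\partial_s\in T_v$.
\item[(ii)] If $\tau\in T_v$ and $L\subset L'$ is finite, then $\tau\circ\Nm_{L'/L}=\prod\limits_{v'|v}\tau_{v'}$ with $\tau_{v'}\in T_{v'}$.
\item[(iii)] If $v=(Z,w)$ and a homomorphism $\tau$ satisfies $\tau\circ\partial_Z\in T_v$, then $\tau\in T_w$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), lift the element $f$ in~\eqref{eq:tame} to a unit along $s$. For (ii), use~\eqref{eq:norm} and the projection formula: $\tau_{v'}$ is given by $f$ and $c^{[k(v'):k(v)]}$.

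For (iii), let $\tau\circ\partial_Z$ be given by $f=\pi^au$ and $c$, where $\pi$ is a uniformizer and $u$ is a unit along~$Z$. Lift $\eta\in K_{e-1}\big(k(Z)\big)$ to a sum $\widetilde\eta$ of symbols of units and evaluate $\tau\circ\partial_Z$ at $\{\pi\}\cdot\widetilde\eta$. Since $\{\pi,\pi\}=\{\pi,-1\}$, we get $\tau(\eta)=\big(\eta,(-1)^a\bar u\big)_w\cdot c^{\,\partial_w(\eta)}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $f=\pi_1^{n_1}\cdots\pi_e^{n_e}u$, where $u$ is a unit along $v$. The functional $(\cdot,f)_v$ has the form $c^{\,\partial_v(\cdot)}$ if and only if all $n_i$ are divisible by $m$. In this case, $c=\Nm_{k(v)/k}(\bar u)$.
\end{lemma}
\begin{proof}
Let $a$ be a unit along $v$ and put $\xi=\{\pi_1,\ldots,\widehat{\pi_i},\ldots,\pi_e,a\}$. Then $\partial_v(\xi)=0$ and $(\xi,f)_v=\Nm_{k(v)/k}(\bar a)^{\pm n_i}$. This proves that the condition is necessary. If it holds, then $(\xi,f)_v=(\xi,u)_v=\Nm_{k(v)/k}(\bar u)^{\partial_v(\xi)}$ for all~$\xi$.
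\end{proof}

\begin{lemma}\label{lem:indep}
Let $v_1,\ldots,v_r$ be distinct flags of $L$ and $\tau_i\in T_{v_i}$. If $\tau_1\cdots\tau_r=1$, then $\tau_i=1$ for all~$i$.
\end{lemma}
\begin{proof}
We may assume that $e\geqslant 1$, and it is enough to treat $\tau_1$. Let $v_1=(Z_1,\ldots,Z_e)$ and $s=(Z_1,\ldots,Z_{e-1})$. The group $L^*$ is generated by $\pi_1,\ldots,\pi_{e-1}$ and units along~$s$. As $\{\pi_i,\pi_i\}=\{\pi_i,-1\}$, the group $K_e(L)$ is generated by elements $\eta\cdot\{g\}$, where $g$ is a unit along~$s$.

For such $g$, there is $g'\in L^*$ with $g'/g\in 1+\mm_{v_1}$ and $g'\in 1+\mm_{v_i}$ for $i>1$. Indeed, first satisfy the conditions for the flags that begin with $Z_1$. If $e=1$, take $g$ itself. If $e>1$, use induction on $e$ in the field $k(Z_1)$ and lift the result. Then apply weak approximation to the distinct first divisors of the flags $v_i$. We obtain
$$
\tau_1(\eta\cdot\{g\})=\tau_1(\eta\cdot\{g'\})=\mbox{$\prod\limits_i$}\tau_i(\eta\cdot\{g'\})=1\,.\qedhere
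$$
\end{proof}

Now we recall the reciprocity laws. Let $1\leqslant i\leqslant e$ and let $s$ be a segment of length $i-1$. A \emph{panel of type $i$} is one of the following sets of flags of~$L$:
\begin{itemize}
\item for $i=e$, the set of all flags that begin with $s$;
\item for $i<e$, given a point $z\in Y_{k(s)}$ of codimension two and a flag $u$ of $k(z)$, the set of all flags $(s,Z_i,Z_{i+1},u')$ such that the generic point of $Z_{i+1}$ maps to $z$ and $u'|u$.
\end{itemize}
For any panel $\delta$ and any $\zeta\in K_{e+1}(L)$, one has
\begin{equation}\label{eq:Parshin}
\mbox{$\prod\limits_{v\in\delta}$}\Nm_{k(v)/k}\,\partial_v(\zeta)=1\,,
\end{equation}
where almost all factors are trivial. For $i=e$, this is Weil reciprocity. For $i<e$, this follows from~\eqref{eq:norm} and the fact that the Gersten complex of $Y_{k(s)}$ is a complex, see~\cite{Kat},~\cite{Ros}.

\begin{prop}\label{prop:const}
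Let $n$ be a bounded integer-valued function on the set of flags of $L$ such that
$$
\mbox{$\prod\limits_{v\in\delta}$}\big(\Nm_{k(v)/k}\,\partial_v(\zeta)\big)^{n(v)}=1
$$
for all panels $\delta$ and all $\zeta\in K_{e+1}(L)$. Then $n$ is constant modulo $m$.
\end{prop}
\begin{proof}
We use induction on $e$. For $e=0$, there is only one flag.

Let $e=1$ and let $k$ be infinite. Define a homomorphism $\lambda$ on divisors of $Y_L$ by the formula $\lambda(v)=n(v)\,[k(v):k]$. Taking $\zeta=\{g,c\}$ with $c\in k^*$, we see that $\lambda$ vanishes on principal divisors. As $n$ is bounded, $\lambda$ is bounded on effective divisors of a given degree. By the Riemann--Roch theorem, it is then bounded on the group of degree zero divisors, so it vanishes there. Thus $\lambda$ is proportional to the degree and $n$ is constant.

Let $e=1$ and let $k$ be finite. Denote by $l$ the field of constants of $L$. By Moore's theorem~\cite{CW}, the product of norms identifies the cokernel of $K_2(L)\to\bigoplus_v k(v)^*$ with~$l^*$. Hence there is a homomorphism $\psi\colon l^*\to k^*$ such that $\Nm_{k(v)/k}^{n(v)}=\psi\circ\Nm_{k(v)/l}$ for all~$v$. This gives $\Nm_{l/k}^{n(v)}=\psi$ for all $v$, which is what we need.

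Let $e\geqslant 2$. By induction, $n$ takes a constant value $n(Z)$ modulo $m$ on the flags that begin with a given prime divisor~$Z$. Suppose that two distinct prime divisors $Z$ and $H$ pass through a regular point $z\in Y_L$ of codimension two. Let $g,h$ be their local equations at $z$ and let $\mu$ be the length of $\OO_{Y_L,z}/(g,h)$. Choose a flag $u$ of $k(z)$ and a symbol $\eta\in K_{e-1}\big(k(z)\big)$, and lift $\eta$ to a symbol $\widetilde\eta$ of units of $\OO_{Y_L,z}$. Apply the hypothesis to $\zeta=\{g,h\}\cdot\widetilde\eta$ and the panel of type $1$ given by $z$ and~$u$. Only the flags that begin with $Z$ or $H$ contribute, and~\eqref{eq:norm} gives
$$
\big(\Nm_{k(u)/k}\,\partial_u(\eta)\big)^{\mu\,(n(Z)-n(H))}=1\,.
$$
Therefore $\mu\big(n(Z)-n(H)\big)$ is divisible by $m$.

It remains to find, for any $Z$ and $Z'$, a prime divisor $H$ that meets each of them at such a point, with $\mu=1$ when $k$ is finite. Recall that $Y_L$ is normal. If $k$ is infinite, take a general hyperplane section of $Y_L$, which is irreducible by Bertini's theorem. If $k$ is finite, choose distinct closed points on $Z$ and $Z'$ at which $Y_L$ and the corresponding divisor are smooth. The hypersurfaces that meet $Z$ and $Z'$ transversally at these points have positive density. By~\cite[Theor.\,1.2]{CP}, the hypersurfaces with irreducible intersection with $Y_L$ have density one. So some hypersurface has both properties.
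\end{proof}

\section{Tame symbol pairing}

From now on, flags and panels are those of the field $K$, unless another field is specified. Let $K_v$ be the $d$-dimensional local field of a flag $v$. The group $K_v^*$ modulo principal units is $K^*/(1+\mm_v)$. Hence $(\xi,f)_v$ is defined for $f\in K_v^*$, and in computations we may assume that $f\in K^*$.

Let $\II_X$ be the group of families $f=(f_v)\in\prod_v K_v^*$ for which there is an effective divisor $E$ on $X$ such that
$$
|{\rm ord}_{Z_1}(f_v)|\leqslant{\rm mult}_{Z_1}(E)\qquad\mbox{for all $v=(Z_1,\ldots,Z_d)$}\,.
$$
We call its elements ideles. Let $U\subset\II_X$ consist of the ideles such that all functionals $(\cdot,f_v)_v$ are trivial. Lemma~\ref{lem:kernel} describes $U$ explicitly.

A panel $\delta$ and an element $\xi\in K_d(K)$ define a \emph{principal $K_d$-idele}, which is equal to $\xi$ on $\delta$ and to zero elsewhere. Let $P$ be the group generated by them. Its orthogonal $P^{\bot}\subset\II_X$ is the group of ideles $f$ such that for all $\delta$ and $\xi$, one has
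\begin{equation}\label{eq:law}
\mbox{$\prod\limits_{v\in\delta}$}(\xi,f_v)_v=1\,,
\end{equation}
with almost all factors trivial. By~\eqref{eq:Parshin}, we have $K^*\cdot U\subset P^{\bot}$.

Let $D$ be a divisor on $X$ and let $f_x\in K^*$ be a local equation of $D$ at $x$, for each closed point $x\in X$. We call $f=(f_{x(v)})_v$ a \emph{point idele} with divisor~$D$. If $D=0$, define a homomorphism on the group of zero-cycles
$$
\chi_f\;:\;Z_0(X)\longrightarrow k^*\,,\qquad x\longmapsto\Nm_{k(x)/k}f_x(x)\,.
$$

Since $X$ is smooth, any point $y\in X$ is the last center of a segment $s$ with $k(s)=k(y)$: use a regular system of parameters at~$y$. We will use this repeatedly.

\begin{prop}\label{prop:points}
Any idele $f\in P^{\bot}$ is congruent modulo $U$ to a point idele.
\end{prop}
\begin{proof}
Let $Y\subset X$ be a prime divisor. If $\xi$ is a symbol of $d$ units along $Y$ and $v=(Y,w)$, then
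$$
(\xi,f_v)_v=\big(\Nm_{k(w)/k}\,\partial_w(\bar\xi)\big)^{(-1)^d\,{\rm ord}_Y(f_v)}\,.
$$
Hence the laws~\eqref{eq:law} of types $2,\ldots,d$ imply that the function $w\mapsto{\rm ord}_Y(f_{(Y,w)})$ satisfies the hypothesis of Proposition~\ref{prop:const} for the field~$k(Y)$. So there is a divisor $D$ on $X$ such that ${\rm ord}_Y(f_v)\equiv{\rm mult}_Y(D)$ modulo $m$ for all $Y$ and all $v$ that begin with~$Y$.

Fix a closed point $x$ and a local equation $\varphi$ of $D$ at~$x$. For flags $v$ with $x(v)=x$, put $\lambda_v=(\cdot,f_v/\varphi)_v\in T_v$. All flags in a panel of type $i<d$ have the same last center. If this center is $x$, then $\prod_{v\in\delta}\lambda_v=1$ by~\eqref{eq:Parshin} and~\eqref{eq:law}. We prove the following statement by induction on $j=1,\ldots,d$.

\medskip
\noindent$(*_j)$ \emph{For any point $y\in X$ of codimension $j$ and any flag $w$ of $k(y)$ with $x(w)=x$, there is $\tau_w\in T_w$ such that for all segments $s$ of length $j$ with last center $y$, one has}
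$$
\mbox{$\prod\limits_{w'|w}$}\lambda_{(s,w')}=\tau_w\circ\Nm_{k(s)/k(y)}\circ\partial_s\,.
$$

For $j=1$, let $v=(Y,w)$. Then $f_v/\varphi$ is the product of an $m$-th power and a unit $g$ along $Y$, and we take $\tau_w=(\cdot,\bar g)_w$.

Assume $(*_j)$ with $j<d$. Fix a point $z\in X$ of codimension $j+1$ and a flag $u$ of $k(z)$ with $x(u)=x$. Consider the last terms of the Gersten complex of the local ring $\OO_{X,z}$:
\begin{equation}\label{eq:Gersten}
\mbox{$\bigoplus\limits_{y'}$}K_{d-j+1}\big(k(y')\big)\stackrel{\partial}\longrightarrow\mbox{$\bigoplus\limits_{y}$}K_{d-j}\big(k(y)\big)\stackrel{\partial}\longrightarrow K_{d-j-1}\big(k(z)\big)\longrightarrow 0\,.
\end{equation}
Here $y'$ and $y$ run over the points of codimensions $j-1$ and $j$. As $X$ is smooth and $j\geqslant 1$, this sequence is exact~\cite[Theor.\,6.1]{Ros}. Define a homomorphism $M$ from its middle term to~$k^*$. On the summand of $y$, it is the finite product $M_y=\prod\tau_w$ over the flags $w=(W,u')$ of $k(y)$ with first center $z$ and $u'|u$.

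We claim that $M\circ\partial=1$. Given $y'$, choose a segment $s$ of length $j-1$ with last center $y'$ and $k(s)=k(y')$. Consider all flags $(s,Z_j,Z_{j+1},u')$ with $(j+1)$-th center $z$ and $u'|u$. They form a finite disjoint union of panels of type~$j$. Therefore the product of $\lambda_v(\xi)$ over these flags is trivial for any $\xi\in K_d(K)$. Group the factors according to $Z_j$ and apply $(*_j)$ to the segments $(s,Z_j)$. We find that the product equals $M\big(\partial(\partial_s\xi)\big)$. Since $\partial_s$ is surjective, the claim follows.

By exactness of~\eqref{eq:Gersten}, we have $M=\tau_u\circ\partial$ for a homomorphism $\tau_u\colon K_{d-j-1}\big(k(z)\big)\to k^*$. Choose $y$ whose closure is regular at $z$. Then $M_y$ has only one factor $\tau_w$, where $w=(W,u)$, so that $\tau_w=\tau_u\circ\partial_W$. By Lemma~\ref{lem:T}(iii), we have $\tau_u\in T_u$.

Now let $s$ be any segment of length $j$ whose last center $y$ specializes to~$z$. Let $Z$ run over the prime divisors on $Y_{k(s)}$ with center~$z$. Using $(*_j)$, the equality $M=\tau_u\circ\partial$, and the compatibility of norms with residues, we obtain
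$$
\mbox{$\prod\limits_Z\,\prod\limits_{u'|u}$}\lambda_{(s,Z,u')}=M_y\circ\Nm_{k(s)/k(y)}\circ\partial_s=\mbox{$\prod\limits_Z$}\,\tau_u\circ\Nm_{k(Z)/k(z)}\circ\partial_{(s,Z)}\,.
$$
By Lemma~\ref{lem:T}(i),(ii), the factor of $Z$ on the right is a product of tame functionals at the flags $(s,Z,u')$ with $u'|u$. By Lemma~\ref{lem:indep}, the equality holds for each $Z$ separately. This proves $(*_{j+1})$.

Statement $(*_d)$ says that there is $c\in k^*$ such that $\lambda_v=c^{\,[k(v):k(x)]\,\partial_v(\cdot)}$ for all $v$ with $x(v)=x$. Applying Lemma~\ref{lem:kernel} to a flag with $k(v)=k(x)$, we see that $c=\Nm_{k(x)/k}\,a(x)$ for some $a\in\OO_{X,x}^*$. Then $\lambda_v=(\cdot,a)_v$ for all $v$ with $x(v)=x$. Put $f_x=\varphi a$. As $x$ varies, we get the required point idele.
\end{proof}

\begin{remark}
The group $\II_X$ contains the group $\Ab_X^*$ of invertible Parshin--Beilinson adeles~\cite{Bei}, and all point ideles belong to $\Ab_X^*$. By Proposition~\ref{prop:points}, the quotient $P^{\bot}/(K^*\cdot U)$ does not change when $\II_X$ is replaced by~$\Ab_X^*$.
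\end{remark}

It remains to find the point ideles in $P^{\bot}$. Let $C$ run over the integral curves in $X$ and put
$$
R=\mbox{$\bigoplus\limits_C$}k(C)^*\,,\qquad \dv\;:\;R\longrightarrow Z_0(X)\,,
$$
so that ${\rm Coker}(\dv)=\CH_0(X)$. A point idele $f$ with divisor $D$ defines a homomorphism $\omega_f\colon R\to k^*$ as follows. Given $C$, choose a local equation $\varphi$ of $D$ at the generic point of $C$ and put
$$
\omega_f(g)=\mbox{$\prod\limits_w$}\big(g,(f_{x(w)}/\varphi)|_C\big)_w\,,\qquad g\in k(C)^*\,.
$$
Here $w$ runs over the flags of $k(C)$, that is, over the closed points of the normalization~$\widetilde C$. By Weil reciprocity, $\omega_f$ does not depend on $\varphi$ and is trivial for $f\in K^*$. It is multiplicative in $f$. If $D=0$, then $\omega_f=\chi_f\circ\dv$.

\begin{lemma}\label{lem:curves}
A point idele $f$ belongs to $P^{\bot}$ if and only if $\omega_f=1$.
\end{lemma}
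\begin{proof}
A point idele is constant on panels of types $i<d$, so the corresponding laws hold by~\eqref{eq:Parshin}. A panel of type $d$ is given by a segment $s$ whose last center is the generic point of a curve~$C$. By~\eqref{eq:Parshin}, we may divide $f$ by a function $\varphi$ as above. The elements $f_x/\varphi$, $x\in C$, are units along~$s$. By~\eqref{eq:norm} and the projection formula, the left-hand side of~\eqref{eq:law} equals $\omega_f\big(\Nm_{k(s)/k(C)}\,\partial_s\xi\big)$. It remains to note that one can choose $s$ with $k(s)=k(C)$ and that $\partial_s$ is surjective.
\end{proof}

\section{The case of an infinite ground field}

Let $k$ be infinite. Denote by $\Gamma\subset\Hom\big(Z_0(X),k^*\big)$ the subgroup of all $\chi$ such that $\chi(x)\in\Nm_{k(x)/k}\big(k(x)^*\big)$ for every closed point~$x$. This is the group of the homomorphisms $\chi_f$. Hence the assignment $\OO_X(D)\mapsto\omega_f$, where $f$ is any point idele with divisor $D$, gives a well-defined homomorphism
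$$
\omega\;:\;\Pic(X)\longrightarrow\Hom(R,k^*)/\dv^*(\Gamma)\,.
$$

The restriction of $\omega_f$ to ${\rm Ker}(\dv)$ depends only on the class of $D$. Let $\Pic^{\flat}(X)\subset\Pic(X)$ be the subgroup of classes for which this restriction is trivial. For such a class, take the push-out of the exact sequence
$$
0\longrightarrow R/{\rm Ker}(\dv)\longrightarrow Z_0(X)\longrightarrow\CH_0(X)\longrightarrow 0
$$
along $\omega_f$. This defines a homomorphism $\theta\colon\Pic^{\flat}(X)\to\Ext^1\big(\CH_0(X),k^*\big)$.

\begin{theo}\label{theo:infinite}
Let $k$ be infinite and put $Q=P^{\bot}/(K^*\cdot U)$.
\begin{itemize}
\item[(i)] There is an exact sequence
$$
k^*\longrightarrow\Gamma\cap\Hom\big(\CH_0(X),k^*\big)\longrightarrow Q\longrightarrow\Pic(X)\stackrel{\omega}\longrightarrow\Hom(R,k^*)/\dv^*(\Gamma)\,,
$$
where the first map sends $c$ to $c^{\,\deg(\cdot)}$.
\item[(ii)] If the norm maps of all finite extensions of $k$ are surjective, then there is an exact sequence
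$$
k^*\longrightarrow\Hom\big(\CH_0(X),k^*\big)\longrightarrow Q\longrightarrow\Pic^{\flat}(X)\stackrel{\theta}\longrightarrow\Ext^1\big(\CH_0(X),k^*\big)\,.
$$
\end{itemize}
\end{theo}
\begin{proof}
(i) By Lemma~\ref{lem:kernel}, a point idele $f$ belongs to $U$ if and only if its divisor is zero and $\chi_f=1$. Together with Proposition~\ref{prop:points} and Lemma~\ref{lem:curves}, this identifies $P^{\bot}/U$ with the group of point ideles satisfying $\omega_f=1$, taken modulo those with zero divisor and $\chi_f=1$. In particular, the divisor of $f$ defines a map $Q\to\Pic(X)$.

Any two point ideles with the same divisor differ by a point idele with zero divisor. Hence the image of this map is the kernel of $\omega$. An element of its kernel is represented by a point idele $f$ with zero divisor and $\chi_f\circ\dv=1$. This representative is unique up to $U$ and up to a function with zero divisor, that is, a constant $c\in k^*$. Finally, $\chi_c=c^{\,\deg(\cdot)}$.

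(ii) Now $\Gamma=\Hom\big(Z_0(X),k^*\big)$. Since $Z_0(X)$ is free, we have
$$
\Hom\big(R/{\rm Ker}(\dv),k^*\big)/\dv^*(\Gamma)\simeq\Ext^1\big(\CH_0(X),k^*\big)\,.
$$
Thus ${\rm Ker}(\omega)={\rm Ker}(\theta)$ and we apply (i).
\end{proof}

For a curve, one has ${\rm Ker}(\dv)=k^*$ and $\Pic^{\flat}(X)=\Pic^0(X)$, and part~(ii) gives the filtration found in~\cite{Gor}. In higher dimension, the group ${\rm Ker}(\dv)$ is much larger, and it imposes conditions on line bundles beyond numerical triviality. Our next theorem determines them.

Let $k$ be algebraically closed, of characteristic exponent~$p$. Denote by $\Pic^0(X)$ the group of algebraically trivial line bundles and by $\Pic^{\sigma}(X)$ the group of all $\ell\in\Pic(X)$ such that $p^a\ell\in\Pic^0(X)$ for some $a\geqslant 0$. Let $A_0(X)\subset\CH_0(X)$ be the kernel of the degree map.

\begin{theo}\label{theo:closed}
Let $k$ be algebraically closed. Then $\Pic^{\flat}(X)=\Pic^{\sigma}(X)$ and there is an exact sequence
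$$
1\longrightarrow\Hom\big(A_0(X),k^*\big)\longrightarrow P^{\bot}/(K^*\cdot U)\longrightarrow\Pic^{\sigma}(X)\longrightarrow 0\,.
$$
\end{theo}
\begin{proof}
The group $k^*$ is divisible and $\CH_0(X)\simeq\Z\oplus A_0(X)$. By Theorem~\ref{theo:infinite}(ii), the sequence is exact with $\Pic^{\flat}(X)$ in place of $\Pic^{\sigma}(X)$. So we need to compare these two groups.

First we show that $\Pic^0(X)\subset\Pic^{\flat}(X)$. Let $\LL$ be a line bundle on $X\times B$, where $B$ is a smooth projective connected curve, and let $b_0,b_1\in B$. Take $\gamma=(g_C)\in{\rm Ker}(\dv)$. Choose a finite set $S\subset X$ that contains the images of all zeros and poles of the functions $g_C$ and meets every curve $C$ with $g_C\ne 1$. Represent $\LL$ by a divisor $\Delta$ whose support misses $S\times\{b_0,b_1\}$. For $b=b_0,b_1$, take a point idele $f$ with divisor $\Delta_b=\Delta|_{X\times\{b\}}$ such that $f_x=1$ for $x\in S$. Then
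$$
\omega_f(\gamma)^{-1}=\mbox{$\prod\limits_C$}g_C\big(\Delta_b|_{\widetilde C}\big)=\rho(b)\,.
$$
Here $\rho\in k(B)^*$ is the product of the norms of the functions $g_C$ from those components of the divisors $\Delta|_{\widetilde C\times B}$ that dominate $B$, taken with multiplicities. The divisor of $\rho$ is the image of the zero-cycle $\dv(\gamma)=0$ under the correspondence~$\Delta$. Hence $\rho$ is constant and $\LL_{b_1}\otimes\LL_{b_0}^{-1}\in\Pic^{\flat}(X)$. Such classes generate $\Pic^0(X)$. Since $k^*$ has no $p$-torsion, it follows also that $\Pic^{\sigma}(X)\subset\Pic^{\flat}(X)$.

Conversely, let $\ell\in\Pic^{\flat}(X)$. A constant $c\in k^*\subset k(C)^*$ lies in ${\rm Ker}(\dv)$, and $\omega_f(c)=c^{-\deg(\ell|_C)}$. Thus $\ell$ is numerically trivial, so it has finite order modulo $\Pic^0(X)$. Multiply $\ell$ by a power of $p$ and subtract an element of the divisible group $\Pic^0(X)$. We may then assume that $n\ell=0$ with $n$ prime to $p$, and we need to prove that $\ell\in\Pic^0(X)$.

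Let $C\subset X$ be a smooth complete intersection curve, with Jacobian~$J$. By the first paragraph of the proof, there is a point idele $f$ with $\omega_f=1$ whose divisor $D$ represents~$\ell$. We may assume that $C$ is not contained in the support of~$D$. Write $nD=\dv(g)$ with $g\in K^*$. The point idele $f^n/g$ has zero divisor and belongs to $P^{\bot}$, so $\chi=\chi_{f^n/g}$ is a character of $\CH_0(X)$.

Let $z$ be a divisor on $C$ disjoint from $D$ such that $nz=\dv(h)$ for some $h\in k(C)^*$. Then
$$
1=\omega_f(h)=\chi(z)\cdot g(z)\cdot h(D|_C)^{-1}\,.
$$
Up to inversion, $g(z)/h(D|_C)$ is the Weil pairing of $[z]$ and $\ell|_C$ in $J[n]$, see~\cite{How}. By Roitman's theorem~\cite{Roi},~\cite{Blo}, the Albanese map is injective on the $n$-torsion of $A_0(X)$. Therefore, if $[z]$ is in the kernel of the map $J[n]\to\Alb(X)[n]$, then $\chi(z)=1$. So $\ell|_C$ is orthogonal to this kernel under the Weil pairing.

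The dual of the map $J[n]\to\Alb(X)[n]$ is the restriction $\Pic^0(X)[n]\to J[n]$. Hence $\ell|_C=\ell_0|_C$ for some $\ell_0\in\Pic^0(X)[n]$. By the weak Lefschetz theorem, the restriction from $\Pic(X)[n]=H^1(X,\mu_n)$ to $H^1(C,\mu_n)$ is injective. We conclude that $\ell=\ell_0$.
\end{proof}

\begin{cor}\label{cor:CH}
Let $k$ be algebraically closed and of zero characteristic.
\begin{itemize}
\item[(i)] The equality $P^{\bot}=K^*\cdot U$ holds if and only if $\CH_0(X)\simeq\Z$.
\item[(ii)] If $X$ is a complex surface with $H^0(X,\Omega^2_X)\ne0$, then there are ideles $f\in P^{\bot}$ outside $K^*\cdot U$ whose restriction to every curve in $X$ satisfies Weil reciprocity, even when $\Pic^0(X)=0$.
\end{itemize}
\end{cor}
\begin{proof}
(i) The group $k^*$ contains ${\mathbb Q}/\Z$, so $\Hom(A,k^*)\ne 0$ for any non-zero abelian group~$A$. If $A_0(X)=0$, then $\Alb(X)=0$ and $\Pic^0(X)=0$. Now apply Theorem~\ref{theo:closed}.

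(ii) By Mumford's theorem~\cite{Mum}, we have $A_0(X)\ne0$. Apply (i), Proposition~\ref{prop:points}, and Lemma~\ref{lem:curves}.
\end{proof}

\begin{remark}
Bloch's conjecture, a proof of which is given in the recent preprint~\cite{OAI}, says that $A_0(X)\simeq\Alb(X)$ for a complex surface with $H^0(X,\Omega_X^2)=0$. Granting it, the reciprocity laws characterize rational functions on a complex surface exactly when the surface has no non-zero holomorphic forms of positive degree. No other statement of this paper depends on~\cite{OAI}.
\end{remark}

\section{The case of a finite ground field}

Let $k=\FF_q$. Given a dense open subset $V\subset X$, let $C(V)$ be the quotient of $Z_0(V)$ by the following relations. They are the divisors of functions $g\in k(C)^*$, where $C$ is a curve that meets $V$ and $g=1$ at all points of $\widetilde C$ that do not lie over~$V$. We use the following consequence of tame class field theory~\cite{SS}, see also~\cite{Wie}: for $n$ prime to $q$, sending a closed point to its Frobenius element defines an isomorphism
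\begin{equation}\label{eq:CFT}
C(V)/n\stackrel{\sim}\longrightarrow\pi_1^{\rm ab}(V)/n\,.
\end{equation}

\begin{theo}\label{theo:finite}
If $k=\FF_q$, then $P^{\bot}=K^*\cdot U$.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:points} and Lemma~\ref{lem:curves}, it is enough to consider a point idele $f$ with $\omega_f=1$. Let $V$ be the complement to the support of its divisor~$D$. For closed points $x\in V$, put $\chi(x)=\Nm_{k(x)/k}f_x(x)$. If $g$ defines a relation in $C(V)$, then $\chi\big(\dv(g)\big)=\omega_f(g)=1$. By~\eqref{eq:CFT}, $\chi$ comes from a character of $\pi_1(V)$ with values in $k^*=\mu_{q-1}$.

By Kummer theory, this character is given by the action on $h^{1/(q-1)}$ for some $h\in K^*$. At a point $x$ where $h$ is a unit, the Frobenius element acts on this root by
$$
h(x)^{(|k(x)|-1)/(q-1)}=\Nm_{k(x)/k}\,h(x)\,.
$$
Dividing $f$ by $h$ and shrinking $V$, we may assume that $V$ is disjoint from $D$ and that $\chi(x)=1$ for all closed points $x\in V$.

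Let $C$ be a curve that meets $V$. On $k(C)^*$, the trivial homomorphism $\omega_f$ is the product of the tame functionals $(\cdot,f_{x(w)}|_C)_w$ over the finitely many points $w\in\widetilde C$ outside~$V$. By Lemma~\ref{lem:indep}, each of these functionals is trivial.

Given a component $Y$ of $D$, choose $C$ transversal to $Y$ at a smooth point of $X\smallsetminus V$. Lemma~\ref{lem:kernel} shows that ${\rm mult}_Y(D)$ is divisible by $q-1$. Dividing $f$ by the $(q-1)$-th power of a point idele, which lies in $U$, we may assume that $D=0$. Finally, any closed point $x\in X$ lies on a curve that is regular at $x$ and meets~$V$. Applying Lemma~\ref{lem:kernel} to this curve, we get $\chi_f(x)=1$. Thus $f\in U$.
\end{proof}

\end{document}
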